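\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}

\title{Nearly Tight Bounds for Testing Sums of\\ Independent Integer Random Variables}
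\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples are needed to decide whether an unknown distribution is the law of a sum of $n$ independent random variables with values in $\{0,\dots,k-1\}$, or is $\eps$-far in total variation distance from every such law. The best known tester, due to Canonne, Diakonikolas, and Stewart, uses $(kn^{1/4}+k^2)/\eps^2$ samples up to logarithmic factors. The best known lower bound is $\Omega(\sqrt{k}\,n^{1/4}/\eps^2)$.

We show that neither bound gives the answer in general. For all $n\ge2$, all $k\ge7$, and all $\eps$ below an absolute constant, the sample complexity is
\[
\frac{\Theta(\sqrt{k}\,n^{1/4})+\widetilde\Theta(D)}{\eps^2},\qquad D=k\sqrt{\min\{n,\log(1/\eps)\}},
\]
where $\widetilde\Theta$ hides only powers of $\log D$. The upper bound holds for every $k\ge2$. In particular, testing Poisson Binomial Distributions takes $\Theta(n^{1/4}/\eps^2)$ samples whenever $n\ge\log^2(1/\eps)$.
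\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

An \emph{$(n,k)$-SIIRV} is a sum of $n$ independent, not necessarily identically distributed, random variables with values in $\{0,\dots,k-1\}$. We write $\cS_{n,k}$ for the set of their distributions. The members of $\cS_{n,2}$ are the Poisson Binomial Distributions (PBDs). Learning SIIRVs is well understood~\cite{DDOST13,DKS16}: when $\eps\le1/\poly(k)$, the worst-case cost over $n$ is $\Theta(k\sqrt{\log(1/\eps)}/\eps^2)$ samples. This paper is about the testing problem.

\begin{framed}
\noindent Given independent samples from an arbitrary distribution $P$ over $\N$, accept if $P\in\cS_{n,k}$ and reject if $\dtv(P,\cS_{n,k})>\eps$, each with probability at least $3/5$. What is the least number $m^*(n,k,\eps)$ of samples that suffices?
\end{framed}

Acharya and Daskalakis~\cite{AD15} studied $k=2$ and showed that the dependence on $n$ is $n^{1/4}$. For general $k$, Canonne, Diakonikolas, Gouleakis, and Rubinfeld~\cite{CDGR16} proved a lower bound of order $\sqrt k\,n^{1/4}/\eps^2$ when $n$ is large compared with $k$ and $1/\eps$. Canonne, Diakonikolas, and Stewart~\cite{CDS17} gave a tester that uses
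\begin{equation}\label{eq:cds}
O\Big(\frac{kn^{1/4}}{\eps^2}\log^{1/4}\frac1\eps+\frac{k^2}{\eps^2}\log^2\frac k\eps\Big)
\end{equation}
samples. To our knowledge, these bounds have not been improved. They leave the exponent of $k$ in the leading term undetermined, and they do not say whether a second term is needed.

\subsection{Our Results}

Throughout the paper, $D=k\sqrt{\min\{n,\log(1/\eps)\}}$. Our first result improves both terms of~\eqref{eq:cds}.

\begin{theorem}[Testing SIIRVs]\label{thm:upper}
For all $n\ge1$, $k\ge2$ and $\eps\in(0,1/2]$, there is a tester for $\cS_{n,k}$ that takes
\[
O\bigg(\frac{\sqrt k\,n^{1/4}}{\eps^2}+\frac{k}{\eps^2}\min\Big\{\sqrt n,\ \log k\sqrt{\log(k/\eps)}\Big\}\bigg)
\ \le\ O\bigg(\frac{\sqrt k\,n^{1/4}+D\log^{3/2}k}{\eps^2}\bigg)
\]
samples and runs in time $\poly(n)\cdot(k/\eps)^{O(k\log(k/\eps))}$.
\end{theorem}

As in~\cite{CDS17}, the tester outputs a member of $\cS_{n,k}$ when it accepts, and it is unlikely to accept with an output that is $\eps$-far from $P$. The running time in~\cite{CDS17} has the same form but is linear in $n$; we have not tried to match this.

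One might hope to remove the second term altogether. Our main result is that this is impossible.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that, for all $n\ge2$, $k\ge7$ and $\eps\le\eps_0$,
\[
m^*(n,k,\eps)=\Omega\bigg(\frac{\sqrt k\,n^{1/4}+D/\log^5D}{\eps^2}\bigg).
\]
\end{theorem}

Two special cases illustrate the theorem. For $n=1$, testing only involves checking the support, which takes $O(1/\eps)$ samples; for $n=2$, the cost is already $\widetilde\Theta(k)/\eps^2$. For $k=7$ and $n=\lceil\log(1/\eps)\rceil$, the cost is $\widetilde\Theta(\sqrt n)/\eps^2$. So the rate $n^{1/4}/\eps^2$ fails even when $k$ is fixed.

When the first term dominates, our bounds match up to a constant factor, for every $k$.

\begin{corollary}[Optimal Bounds for Large $n$]\label{cor:tight}
Let $k\ge2$ and $\eps\le\eps_0$. If $n\ge k^2\log^4k\,\log^2(k/\eps)$, then $m^*(n,k,\eps)=\Theta(\sqrt k\,n^{1/4}/\eps^2)$. For PBDs, $m^*(n,2,\eps)=\Theta(n^{1/4}/\eps^2)$ whenever $n\ge\log^2(1/\eps)$.
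\end{corollary}

Two questions remain open. We do not determine the logarithmic factors in the second term. For $k\le6$, we also do not know whether a second term is needed in the range $n<\log^2(1/\eps)$.

\subsection{Our Techniques and Comparison to Previous Work}

\paragraph{The tester.}
The tester of~\cite{CDS17} learns a hypothesis from a few Fourier coefficients and checks it in $L_2$. The $L_2$ norm of a SIIRV can be $\sqrt k$ times that of the uniform distribution on the same range, and this factor appears in~\eqref{eq:cds}. We instead check the hypothesis with a weighted $\chi^2$ statistic, following Acharya, Daskalakis, and Kamath~\cite{ADK15}.

This check needs a hypothesis that is accurate in a weighted norm. We use a Cauchy-shaped weight. With this choice, the learning problem becomes plain $L_2$ estimation of $(1+\ii y)P$, where $y$ is the standardized position, and no logarithm is lost to the tails. We extend the Fourier sparsity of~\cite{DKS16} to this function and estimate it by hard thresholding~\cite{DJ94}.

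\paragraph{The lower bound.}
It is known that testing $d$ \emph{inequalities} can be nearly as costly as learning $d$ parameters. The usual proof compares two priors with matching moments; see~\cite{JN02,BCG18} for Gaussian models and~\cite{WY19,AGPRY19} for discrete distributions. Closest to our setting, Cheng, Kane, and Zheng~\cite{CKZ23} use this method for monotonicity and log-concavity. Lemmas~\ref{lem:priors} and~\ref{lem:hybrid} are versions of this known argument.

The new difficulty is that $\cS_{n,k}$ is not given by explicit inequalities. A distribution belongs to the class if \emph{some} factorization of its generating polynomial has nonnegative factors of degree less than $k$. We construct base points near which the factorization is forced, however many summands are allowed. The nonnegativity of the factors then turns into linear inequalities on $P$. One construction uses two summands and gives about $k$ inequalities. The other uses about $\log(1/\eps)$ summands, with roots placed on the unit circle, and gives about $D$ nearly orthogonal inequalities. It also relies on local invertibility of the map from summands to their sum, an idea used in~\cite{DKS16} for learning lower bounds.

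\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves a Fourier decay estimate. Section~\ref{sec:learn} gives the learning subroutine, and Section~\ref{sec:test} proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{0,\dots,m-1\}$, $\log$ for the binary logarithm, and $\|t\|$ for the distance from a real number $t$ to the nearest integer. All constants, including those hidden in $O(\cdot)$ and $\Omega(\cdot)$, are absolute.

\paragraph{Fourier Transform.}
Let $e(t)=\exp(-2\pi\ii t)$ and $\widehat f(\xi)=\sum_xf(x)e(\xi x)$. Let $\Xi_M=\{0,\frac1M,\dots,\frac{M-1}M\}$. A function $f$ on $[M]$ is determined by the values of $\widehat f$ on $\Xi_M$, and $\|f\|_2^2=\frac1M\sum_{\xi\in\Xi_M}|\widehat f(\xi)|^2$.

\paragraph{Structural Results on SIIRVs.}
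The following theorem is used only to bound the running time.

\begin{theorem}[\cite{DKS16}]\label{thm:cover}
For $\delta\le1/k$, there is a subset of $\cS_{n,k}$ of size at most $n(1/\delta)^{O(k\log(1/\delta))}$ that comes within total variation distance $\delta$ of every member of $\cS_{n,k}$. It can be constructed in time polynomial in this size bound.
\end{theorem}

The first estimate in the next lemma is standard; compare~\cite[Lemma 2.3]{DKS16}.

\begin{lemma}\label{lem:decay}
Let $X\sim P\in\cS_{n,k}$ have mean $\mu$ and variance $\sigma^2$. There are $\lambda_1,\dots,\lambda_{k-1}\ge0$ with $\sum_jj^2\lambda_j=\sigma^2$ such that, with $q(\xi)=\sum_j\lambda_j(1-\cos2\pi j\xi)$,
\[
|\widehat P(\xi)|\le e^{-q(\xi)},\qquad \big|\E[(X-\mu)e(\xi X)]\big|\le\sqrt2\,\sigma e^{-q(\xi)/2}.
\]
\end{lemma}
\begin{proof}
Write $X=\sum_lX_l$. Let $X_l$ have mean $\mu_l$ and variance $\sigma_l^2$, and let $X_l'$ be an independent copy. Set $\lambda_j=\frac12\sum_l\Pr[|X_l-X_l'|=j]$, so that $\sum_jj^2\lambda_j=\sigma^2$.

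Fix $\xi$, and put $c_l=\E e(\xi X_l)$ and $q_l=(1-|c_l|^2)/2\le1/2$. Then $\sum_lq_l=q(\xi)$ and $|c_l|\le e^{-q_l}$, which gives the first bound. By Cauchy--Schwarz,
\[
|\E[(X_l-\mu_l)e(\xi X_l)]|=|\E[(X_l-\mu_l)(e(\xi X_l)-c_l)]|\le\sigma_l\sqrt{2q_l}.
\]
Also $\prod_{l'\ne l}|c_{l'}|\le e^{1/2-q}$. Summing over $l$ bounds the second quantity by $\sigma\sqrt{2q}\,e^{1/2-q}$. The claim follows from $qe^{1-q}\le1$.
\end{proof}

\section{Learning in a Weighted $L_2$ Norm}\label{sec:learn}

Let $M=2nk$. Given a center $\tilde\mu$ and a scale $s\ge k$, define
\[
y_x=\frac{x-\tilde\mu}{s},\qquad\nu(x)=\frac1{s(1+y_x^2)},\qquad\text{so that}\quad\sum_{x\in\Z}\nu(x)\le\pi+\frac1s\le4.
\]
We call $(\tilde\mu,s)$ \emph{good} for $P\in\cS_{n,k}$ if $|\tilde\mu-\mu|\le s$ and $\frac12(\sigma^2+k^2)\le s^2\le2(\sigma^2+k^2)$. Since $\sigma^2\le nk^2/4$, a good pair satisfies
\begin{equation}\label{eq:good}
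\sigma\le\sqrt2\,s,\qquad s\le2k\sqrt n\le M,\qquad\sum_x\frac{P(x)}{\nu(x)}=s\,\E[1+y_X^2]\le4s.
\end{equation}

\begin{theorem}\label{thm:learn}
There is an algorithm that, given $(\tilde\mu,s)$ with $k\le s\le2k\sqrt n$, takes
\[
O\big(k\min\{\sqrt n,\log k\sqrt{\log(k/\eps)}\}/\eps^2\big)
\]
samples from any $P$ and outputs a function $H_0\colon[M]\to[0,\infty)$ in time $\poly(n,k,1/\eps)$. If $P\in\cS_{n,k}$ and $(\tilde\mu,s)$ is good, then with probability at least $0.99$,
\begin{equation}\label{eq:learned}
\sum_{x\in[M]}\frac{(H_0(x)-P(x))^2}{\nu(x)}\le\frac{\eps^2}{1000}.
\end{equation}
\end{theorem}
\begin{proof}
Assume that $P\in\cS_{n,k}$ and that the pair is good. By Markov's inequality, it suffices to make the expected left side of~\eqref{eq:learned} at most $10^{-5}\eps^2$.

For the empirical distribution of $m$ samples, this expectation is at most $4s/m$ by~\eqref{eq:good}. So $O(s/\eps^2)$ samples suffice. This gives the bound $O(k\sqrt n/\eps^2)$, and it also settles the case $s\le2k$. From now on assume $s>2k$, so that $\sigma^2\ge s^2/4$.

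Let $g(x)=(1+\ii y_x)P(x)$. By Lemma~\ref{lem:decay} and goodness,
\begin{equation}\label{eq:gdecay}
|\widehat g(\xi)|\le2e^{-q(\xi)}+2e^{-q(\xi)/2}\le4e^{-q(\xi)/2}.
\end{equation}

\emph{Sparsity.} For $L\ge1$ and $1\le j<k$, let $r_L=k\sqrt L/s$ and $B_j(L)=\{\xi\in\Xi_M:\|j\xi\|\le r_L\}$. This set lies in $j$ arcs of length $2r_L/j$. Hence $|B_j(L)|\le2r_LM+j\le3r_LM$.

We have $1-\cos2\pi t\ge8\|t\|^2$ and $\sum_j\lambda_j\ge\sigma^2/k^2\ge s^2/(4k^2)$. So if $q(\xi)\le L$, the $\lambda$-weighted average of $\|j\xi\|^2$ is at most $r_L^2/2$. Then $\xi\in B_j(L)$ for a set of indices $j$ carrying at least half of the total weight. It follows that
\[
\{q\le L\}\subseteq S_L:=\bigcup_jB_j(L),\qquad|\{q\le L\}|\le6r_LM,\qquad|S_L|\le3kr_LM,
\]
where all sets are subsets of $\Xi_M$. The algorithm knows $S_L$. By~\eqref{eq:gdecay},
\begin{equation}\label{eq:tail}
\sum_{\xi\in\Xi_M:\,q(\xi)>L}|\widehat g(\xi)|^2\le\sum_{u\ge0}16e^{-L-u}\cdot6r_{L+u+1}M=O(e^{-L}r_LM).
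\end{equation}

\emph{The estimator.} Let $m_0=\lceil Ck\sqrt{\log(k/\eps)}/\eps^2\rceil$ for a large constant $C$. Put $L=\ln m_0$ and $\zeta=12/\sqrt{m_0}$, and let $t$ be the least odd integer with $t\ge\max\{3,\log k\}$. Draw $t$ groups of $m_0$ samples.

For each $\xi\in S_L$, average $(1+\ii y_X)e(\xi X)$ over each group. Let $\widetilde g(\xi)$ be the median of these $t$ averages, taken separately for the real and imaginary parts. Define $g^*$ on $[M]$ by setting $\widehat{g^*}(\xi)=\widetilde g(\xi)$ if $\xi\in S_L$ and $|\widetilde g(\xi)|>2\zeta$, and $\widehat{g^*}(\xi)=0$ at the other points of $\Xi_M$. Output
\[
H_0(x)=\max\Big\{0,\ \mathrm{Re}\frac{g^*(x)}{1+\ii y_x}\Big\}.
\]

\emph{The error.} Fix $\xi\in S_L$ and let $\eta=|\widetilde g(\xi)-\widehat g(\xi)|$. The real part of a group average has variance at most $4/m_0$. By Chebyshev's inequality, it errs by more than $2u/\sqrt{m_0}$ with probability at most $u^{-2}$. The median then does so with probability at most $(2/u)^t$, and the same holds for the imaginary part. Thus $\Pr[\eta>v\zeta]\le2(2v)^{-t}$ for $v\ge1$. Integrating gives $\E[\eta^2\mathbf 1_{\eta>\zeta}]\le6\zeta^2/k$.

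The error $|\widehat{g^*}(\xi)-\widehat g(\xi)|$ is at most $3\min\{\zeta,|\widehat g(\xi)|\}$ if $\eta\le\zeta$, and at most $3\eta$ otherwise. Summing over $\Xi_M$ and using~\eqref{eq:tail},
\[
M\,\E\|g^*-g\|_2^2\le9\zeta^2|\{q\le L\}|+9\sum_{q(\xi)>L}|\widehat g(\xi)|^2+\frac{54\zeta^2}k|S_L|=O\Big(\frac{r_LM}{m_0}\Big).
\]
Finally, $(H_0(x)-P(x))^2/\nu(x)\le s|g^*(x)-g(x)|^2$. So the expected left side of~\eqref{eq:learned} is $O(k\sqrt{\ln m_0}/m_0)$, which is at most $10^{-5}\eps^2$ when $C$ is large.
\end{proof}

\section{The SIIRV Tester}\label{sec:test}

Let $C$ be a sufficiently large integer constant.

\begin{framed}
\noindent\textbf{Algorithm} \texttt{Weighted-SIIRV-Test}
\begin{enumerate}
\item Let $\tilde\mu$ be the mean of $C$ samples. Let $V$ be the mean of $(X-X')^2/2$ over $C$ independent pairs of samples. Put $s=\sqrt{V+k^2}$, and reject if $s>2k\sqrt n$.
\item Compute $H_0$ by Theorem~\ref{thm:learn}. Put $I=\{x\in[M]:|y_x|\le10/\sqrt\eps\}$, $H=H_0\mathbf 1_I$ and $w=H+\nu$.
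\item Reject if $\sum_{x\in I}(H(x)/w(x))^2>9s$.
\item Search the cover of Theorem~\ref{thm:cover}, with $\delta=\eps/(8k)$, for a $Q$ with $\|H-Q\|_1\le\eps/2$. Reject if there is none.
\item Let $m=C\sqrt s/\eps^2$. Draw $m'\sim\Poi(m)$ and reject if $m'>100m$. Otherwise take $m'$ samples, let $N_x$ count the occurrences of $x$, and compute
\[
Z=\frac1{m^2}\sum_{x\in I}\frac{(N_x-mH(x))^2-N_x}{w(x)}.
\]
If $Z\le\eps^2/48$, accept and output $Q$. Otherwise reject.
\end{enumerate}
\end{framed}

\subsection{Analyzing the Subroutines}

\begin{claim}\label{cl:moments}
If $P\in\cS_{n,k}$, then $(\tilde\mu,s)$ is good with probability at least $0.99$.
\end{claim}
\begin{proof}
The difference $X-X'$ is a sum of independent centered variables bounded by $k$. Hence $\E(X-X')^4\le12\sigma^4+2k^2\sigma^2$. So $\E V=\sigma^2$ and $\Var V\le3(\sigma^2+k^2)^2/C$. Also $\Var\,\tilde\mu=\sigma^2/C$. Apply Chebyshev's inequality to both estimates.
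\end{proof}

Write $\Delta=\sum_{x\in I}(P(x)-H(x))^2/w(x)$ and $\Delta'=\max\{\Delta,\eps^2\}$. We will use the bound $1/w\le1/\nu\le101s/\eps$, valid on $I$. In the next claim, we ignore the cutoff on $m'$.

\begin{claim}\label{cl:stat}
For every $P$ and every $H$ that passes Step 3, $|Z-\Delta|\le\Delta'/100$ with probability at least $0.99$.
\end{claim}
\begin{proof}
Let $B=\sum_I(P/w)^2$. By Step 3,
\[
B\le2\sum_I(H/w)^2+2\sum_I(P-H)^2/w^2\le18s+202s\Delta/\eps\le220s\Delta'/\eps^2.
\]
The counts are independent Poisson variables. The formulas for their moments give $\E Z=\Delta$ and
\[
\Var Z=\sum_I\Big(\frac{2P^2}{m^2w^2}+\frac{4P(P-H)^2}{mw^2}\Big)\le\frac{2B}{m^2}+\frac{4\sqrt B\,\Delta}{m}\le\Big(\frac{440}{C^2}+\frac{60}{C}\Big)\Delta'^2.
\]
The claim follows from Chebyshev's inequality.
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
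\emph{Completeness.} Let $P\in\cS_{n,k}$. With probability at least $0.96$, the pair $(\tilde\mu,s)$ is good, \eqref{eq:learned} holds, $m'\le100m$, and the conclusion of Claim~\ref{cl:stat} holds if Step 5 is reached. We check that the algorithm then accepts.

Step 1 passes by~\eqref{eq:good}. On $I$ we have $H/w\le\min\{1,P/\nu\}+|H-P|/\nu$. Therefore
\[
\sum_I(H/w)^2\le2\sum_IP/\nu+2\sum_I(H-P)^2/\nu^2\le8s+0.202\,\eps s,
\]
and Step 3 passes. Markov's inequality gives $P(\N\setminus I)\le3\eps/100$. Cauchy--Schwarz gives $\sum_I|H-P|\le2\eps/\sqrt{1000}$. Thus $\|H-P\|_1\le\eps/4$, and Step 4 passes. Finally, $\Delta\le\eps^2/1000$, so $Z\le0.011\eps^2<\eps^2/48$.

\emph{Soundness.} Let $P$ be arbitrary. Suppose that Step 5 is reached with a $Q$ such that $\dtv(P,Q)>\eps$. Since $H$ vanishes outside $I$,
\[
\eps<\sum_x(Q(x)-P(x))_+\le\|Q-H\|_1+\sum_I|H-P|.
\]
So $\sum_I|H-P|>\eps/2$. Also $\sum_Iw\le\|H\|_1+4\le6$, so Cauchy--Schwarz gives $\Delta\ge\eps^2/24$. By Claim~\ref{cl:stat}, the algorithm rejects with probability at least $0.99$.

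\emph{Complexity.} Step 5 takes $O(\sqrt s/\eps^2)=O(\sqrt k\,n^{1/4}/\eps^2)$ samples. The other samples are counted in Theorem~\ref{thm:learn}, apart from $O(1)$ in Step 1. The second form of the bound uses $\log(k/\eps)\le2\log k\log(1/\eps)$. The running time is dominated by Step 4.
\end{proof}

\section{Lower Bounds for SIIRV Testing}\label{sec:lower}

\subsection{Tools}

For a finitely supported $F\colon\N\to[0,\infty)$, let $\overline F=F/\|F\|_1$. Let $\Poi(mF)$ denote the vector of independent counts with means $mF(x)$.

\begin{fact}\label{fact:poi}
Let $F_\yes$ and $F_\no$ be random functions of this kind, each of total mass at least $1/2$. Suppose that $\overline F_\yes\in\cS_{n,k}$ always, and that $\dtv(\overline F_\no,\cS_{n,k})>\eps$ with probability at least $0.95$. If the mixtures $\Poi(mF_\yes)$ and $\Poi(mF_\no)$ are within total variation distance $0.01$, then $m^*(n,k,\eps)=\Omega(m)$.
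\end{fact}
\begin{proof}
We have $m^*\ge1$. If $m/m^*$ exceeds a large constant, the counts supply $m^*$ independent samples from $\overline F$, except with probability $0.01$. Running the tester on them gives acceptance probability at least $0.59$ in one case and at most $0.46$ in the other, a contradiction.
\end{proof}

\begin{lemma}[Matching Priors]\label{lem:priors}
There is a constant $c_1>0$ such that, for every $N\ge2$, there are distributions $\mu_\yes$ on $[1,3N^2]$ and $\mu_\no$ on $\{-1\}\cup[1,3N^2]$ with the following properties. Their first $N$ moments agree, $\mu_\no(-1)\ge2c_1$, and $\E_{\mu_\no}|\theta|=O(1)$.
\end{lemma}
\begin{proof}
Use Lagrange interpolation at the nodes $0,\frac12,1^2,2^2,\dots,N^2$. For polynomials $p$ of degree at most $N$, it gives $p(-1)=\sum_xc_xp(x)$, where $c_x=\prod_{x'\ne x}\frac{x'+1}{x'-x}$. The coefficients $c_0$ and $c_{1/2}$ are $O(1)$, because the corresponding infinite products converge. For $1\le j\le N$,
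\[
|c_{j^2}|=\frac1{j^2}\cdot\frac{3/2}{j^2-1/2}\cdot\frac{2\,N!^2}{(N-j)!\,(N+j)!}\prod_{l\le N,\,l\ne j}\Big(1+\frac1{l^2}\Big)=O(j^{-4}).
\]
Hence $\sum_x|c_x|(1+x)=O(1)$. Consider the measure with mass $(c_x)_+$ at each node, and the measure with mass $(c_x)_-$ at each node and mass $1$ at $-1$. They have the same moments of orders $0,\dots,N$, and their common total mass lies between $1$ and $O(1)$. Normalize them and apply the map $x\mapsto2x+1$.
\end{proof}

For $d$ parameters we always take $N=\lceil\log(100d)\rceil$. If $d$ is a large enough constant or more, then $\theta\sim\mu_\no^{\otimes d}$ has at least $c_1d$ coordinates equal to $-1$ with probability at least $0.99$.

\begin{lemma}[Indistinguishability]\label{lem:hybrid}
Let $F_\theta=F_*+\sum_{j=1}^d\theta_jv_j$. Suppose that $F_\theta\ge F_*/2\ge0$ for all $\theta\in[-1,3N^2]^d$, and that $\sum_xv_j(x)^2/F_*(x)\le a$ for all $j$. If $m\le1/(200aN^3)$, then the mixtures $\Poi(mF_\theta)$ for $\theta\sim\mu_\yes^{\otimes d}$ and for $\theta\sim\mu_\no^{\otimes d}$ are within total variation distance $0.01$.
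\end{lemma}
\begin{proof}
Switch the coordinates from one prior to the other, one at a time. When switching coordinate $j$, condition on the others, and let $F'$ be the value of $F_\theta$ at $\theta_j=0$. Let $L_t$ be the likelihood ratio of $\Poi(m(F'+tv_j))$ with respect to $\Poi(mF')$. Under the latter law, $\E[L_tL_{t'}]=\exp(a'tt')$, where $a'=m\sum_xv_j^2/F'\le2ma$.

By Cauchy--Schwarz, the total variation distance $\delta$ caused by this switch satisfies
\[
4\delta^2\le\sum_{l>N}\frac{a'^l}{l!}\big(\E_{\mu_\yes}t^l-\E_{\mu_\no}t^l\big)^2\le4\sum_{l>N}(9ea'N^3)^l\le4\cdot4^{-N}.
\]
So the $d$ switches cost at most $d2^{-N}\le0.01$ in total.
\end{proof}

The next lemma lets us control the summands of a SIIRV regardless of their number.

\begin{lemma}\label{lem:carrier}
Let $X=\sum_lX_l$ be a sum of independent $\N$-valued variables, and let $\pi_0=\Pr[X=0]>0$. Let $A\subseteq\N\setminus\{0\}$ and $p_l=\Pr[X_l\in A]$. Then:
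\begin{enumerate}
\item[(i)] $\sum_l\Pr[X_l\ne0]\le\ln(1/\pi_0)$;
\item[(ii)] $\sum_lp_l\le\Pr[X\in A]/\pi_0$ and $\sum_{l<l'}p_lp_{l'}\le\Pr[X\in A+A]/\pi_0$;
\item[(iii)] if $p=\sum_lp_l>0$, then $p-\max_lp_l\le2\Pr[X\in A+A]/(p\,\pi_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $\pi_0=\prod_l(1-\Pr[X_l\ne0])$. For (ii), consider the disjoint events that one specified summand, or two specified summands, lie in $A$ while all others vanish. For (iii), use $2\sum_{l<l'}p_lp_{l'}=\sum_lp_l(p-p_l)\ge p(p-\max_lp_l)$.
\end{proof}

\subsection{Many Summands}

We first prove the bound of~\cite{CDGR16} in the wider range that we need. The construction is that of Paninski~\cite{Pan08}.

\begin{proposition}\label{prop:many}
There is a constant $C$ such that, if $k\ge2$, $\eps\le1/C$ and $n\ge Ck\log(k/\eps)$, then $m^*(n,k,\eps)=\Omega(\sqrt k\,n^{1/4}/\eps^2)$.
\end{proposition}
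\begin{proof}
Let $P_0\in\cS_{n,k}$ be the law of $U+(k-1)\mathrm{Bin}(n-1,\frac12)$, where $U$ is independent and uniform on $[k-1]$. Then $P_0=O(1/(k\sqrt n))$ everywhere. Also $P_0=\Omega(1/|I|)$ on an interval $I$ of size $\Theta(k\sqrt n)$.

Put $\tau=100\eps$, $F_\yes=P_0$ and $F_\no=P_0+\tau\phi/|I|$, where $\phi$ consists of independent uniform signs on $I$ and is zero elsewhere. The $\chi^2$ divergence of the mixture $\Poi(mF_\no)$ from $\Poi(mP_0)$ is
\[
\prod_{x\in I}\cosh\Big(\frac{m\tau^2}{|I|^2P_0(x)}\Big)-1\le\exp\big(O(m^2\tau^4/|I|)\big)-1.
\]
This is as small as we wish for some $m=\Omega(\sqrt{|I|}/\eps^2)$. By Fact~\ref{fact:poi}, it remains to show that $\overline F_\no$ is usually far from the class.

For $1\le j<k$, let $\kappa_j\colon\Z\to\mathbb R$ have Fourier transform $\max\{0,-\cos2\pi j\xi\}$. The Fourier series of $|\cos|$ shows that $\kappa_j(0)=1/\pi$ and $\|\kappa_j\|_1\le2$. Let $Y_j=\sum_{x\in I}|(\kappa_j*F_\no)(x)|$. Averaging the term at $x$ over $\phi(x)$ gives $\E Y_j\ge\tau/\pi$. Changing one sign changes $Y_j$ by at most $4\tau/|I|$. By McDiarmid's inequality, all $Y_j$ are at least $\tau/4=25\eps$ with probability at least $1-ke^{-\Omega(|I|)}\ge0.95$.

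Suppose now that $Q\in\cS_{n,k}$ and $\dtv(Q,\overline F_\no)\le\eps$. Then $\dtv(Q,P_0)\le1/4$. If $Q$ has variance $\sigma^2$, it gives mass at least $3/4$ to an interval of length $4\sigma$, so $P_0$ gives that interval mass at least $1/2$. Hence $\sigma=\Omega(k\sqrt n)$.

Some weight in Lemma~\ref{lem:decay} therefore satisfies $\lambda_j\ge\sigma^2/k^3=\Omega(n/k)$. We have $|\widehat Q|\le e^{-\lambda_j}$ on the support of $\widehat{\kappa_j}$. So $\|\kappa_j*Q\|_\infty\le e^{-\lambda_j}\le\eps/|I|$ when $C$ is large. This gives $Y_j\le\|F_\no\|_1(\eps+4\eps)\le10\eps$, which is impossible on the event above.
\end{proof}

\subsection{Two Summands}

From now on we identify a function $F$ on $\N$ with its generating series $F(z)=\sum_xF[x]z^x$, using brackets for coefficients. Convolution becomes multiplication, and $\|FF'\|_1\le\|F\|_1\|F'\|_1$.

\begin{proposition}\label{prop:two}
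There is a constant $C$ such that, if $n\ge2$, $k\ge C$ and $\eps\le1/C$, then $m^*(n,k,\eps)=\Omega(k/(\eps^2\log^3k))$.
\end{proposition}
\begin{proof}
Let $d=\lfloor k/20\rfloor$ and $x_j=\lceil k/2\rceil+5j$. Let $\tau=C'\eps$ for a constant $C'$ chosen below; $C$ is chosen afterwards, so that $\tau$ is small. Define
\[
F_\theta(z)=\frac{1+z}8\Big(1+z^{k-1}+\frac1d\sum_{j=1}^dz^{x_j}(1+\tau\theta_jz+z^2)\Big).
\]
The coefficients at $0,1,k-1,k$ equal $1/8$. Those at $x_j,\dots,x_j+4$ are $\frac1{8d}(1,\,1+\tau\theta_j,\,1+\tau\theta_j,\,1,\,0)$. All others vanish, including the one at $k-2$.

If $\theta\ge0$, then $\overline F_\theta\in\cS_{2,k}\subseteq\cS_{n,k}$. Lemma~\ref{lem:hybrid} applies with $a=\tau^2/(4d)$, so the two priors are indistinguishable for some $m=\Omega(k/(\eps^2\log^3k))$.

Under $\mu_\no^{\otimes d}$, with probability at least $0.98$, at least $c_1d$ coordinates equal $-1$ and $\|F_\theta\|_1\le2$. The latter uses Markov's inequality and $\E|\theta_j|=O(1)$. Fix such a $\theta$ and let $P=\overline F_\theta$. Suppose that $X=\sum_lX_l\sim Q\in\cS_{n,k}$ and $\dtv(P,Q)\le\eps$. Then $Q[0]\ge1/20$.

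Let $\cA=\{x:x>k/2\}$ and $\cB=\{x:2\le x\le k/2\}$. The distribution $P$ gives no mass to $\cB$ or to $\cA+\cA$. By Lemma~\ref{lem:carrier}(ii), the probability that some summand lies in $\cB$, or that two summands equal $1$, is $O(\eps)$. Outside this event, $X\in\cA$ forces some summand to lie in $\cA$. So $\sum_l\Pr[X_l\in\cA]\ge1/10$. By Lemma~\ref{lem:carrier}(iii), after reordering, $\sum_{l\ne1}\Pr[X_l\in\cA]=O(\eps)$.

Thus $X-X_1\in\{0,1\}$ except with probability $O(\eps)$. Let $g$ be the law of $X_1$ and $y=\Pr[X-X_1=1]$. Then $\|P-g\cdot(1-y+yz)\|_1=O(\eps)$. We have $g[k]=0$, and $g[k-2]=O(\eps)$ by Lemma~\ref{lem:carrier}(ii). Comparing coefficients at $k-1$ and $k$ gives
\[
g[k-1](1-y)=P[k-1]+O(\eps),\qquad g[k-1]\,y=P[k]+O(\eps).
\]
Since $P[k-1]=P[k]\ge1/16$, we get $y=\frac12+O(\eps)$. Hence $W=g\cdot(1+z)/2$ satisfies $\|P-W\|_1=O(\eps)$, with a constant independent of $C'$.

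For every $x$,
\[
W[x+2]-W[x+3]+W[x+4]=\tfrac12(g[x+1]+g[x+4])\ge0.
\]
For $P$, the same expression at $x=x_j$ is at most $-\tau/(16d)$ whenever $\theta_j=-1$. These triples are disjoint, so $\|P-W\|_1\ge c_1\tau/16$. This is a contradiction when $C'$ is large. Fact~\ref{fact:poi} completes the proof.
\end{proof}

\subsection{High Accuracy}

\begin{proposition}\label{prop:high}
There is a constant $C$ with the following property. Let $k\ge7$, let $J\ge C$ be an integer, and let $b=(48J)^2$. If $n\ge b+1$ and $\eps\le(kb^b)^{-C}$, then
\[
m^*(n,k,\eps)=\Omega\Big(\frac{kJ}{\eps^2\log^4(kJ)}\Big).
\]
\end{proposition}

In this subsection, $K$ denotes a quantity of size at most $(kb^b)^{O(1)}$, which may change from one occurrence to the next. The exponents do not depend on $C$, and $C$ is chosen last.

\paragraph{The base distribution.}
Let $h=\lfloor(k-1)/2\rfloor\ge3$ and $w=z^h$. Polynomials in $w$ are also regarded as polynomials in $z$. Put
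\[
R=\{r\in\Z:h/2<r\le3h/4\},\qquad S(z)=\frac34+\frac1{4|R|}\sum_{r\in R}z^r.
\]
Then $|R|\ge h/8$. Modulo $h$, the set $R+R$ is disjoint from $R\cup\{0\}$. Every $r\in R$ is at least $2$, so $r+2h>k-1$. Expanding $1/S$ as a geometric series gives
\begin{equation}\label{eq:Sinv}
\Big\|\frac3{4S}-1\Big\|_1\le\frac12,\qquad\|1/S\|_1\le2.
\end{equation}

Let $T=48J=\sqrt b$. We choose $b$ angles $\varphi_1,\dots,\varphi_b$ in $[2\pi/3,5\pi/6]$, of three kinds.
\begin{itemize}
\item The \emph{active} angles are $\varphi_j=2\pi(T/3+2j)/T$ for $1\le j\le J$. They are at most $3\pi/4$.
\item For each $j\le J$, we may also include the \emph{spacer} $\varphi_j-2\pi/T$.
\item The remaining angles are equally spaced across $[4\pi/5,5\pi/6]$.
\end{itemize}
For $1\le j\le b$, define
\[
\omega_j=e^{\ii\varphi_j},\qquad a_j=-2\cos\varphi_j\in[1,\sqrt3],\qquad f_j(w)=\frac{1+a_jw+w^2}{2+a_j}.
\]
Then $f_j(\omega_j)=0$ and $\sin\varphi_j\ge1/2$. The numbers $a_j$ are $\Omega(1/b)$ apart. Let $G=\prod_jf_j$ and $G_j=G/f_j$. Our base distribution is $F_0=SG$.

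Since $1+\omega_j^2=-a_j\omega_j$, evaluating at $w=\omega_j$ gives
\[
G_j(\omega_j)=\omega_j^{b-1}\gamma_j,\qquad\gamma_j=\prod_{j'\ne j}\frac{a_{j'}-a_j}{2+a_{j'}},\qquad1/K\le|\gamma_j|\le1.
\]
The sign $s_j$ of $\gamma_j$ is determined by the parity of the number of angles below $\varphi_j$. By choosing the spacers in order, we can give $(s_1,\dots,s_J)$ any prescribed value. We fix this value at the end of the proof.

As a distribution of the exponent of $w$, $G$ is symmetric about $b$ and has variance $\Theta(T^2)$. It is log-concave, because $a_j\ge1$ makes each factor log-concave. By the Berry--Esseen theorem, it gives mass $\Omega(1)$ to $[b+T/2,b+T]$. So each of its coefficients in the window $\mathcal W=\{b-T/2,\dots,b+T/2-1\}$ is $\Omega(1/T)$. Hence
\begin{equation}\label{eq:bulk}
F_0[uh+r]=\Omega\Big(\frac1{T|R|}\Big)\qquad(u\in\mathcal W,\ r\in R).
\end{equation}

\paragraph{The inequalities.}
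For a series $F$ with $\|F\|_1<\infty$, let $\langle F\rangle_j$ be its reduction modulo $z^h-\omega_j$. Its coefficients are $\langle F\rangle_j[r]=\sum_uF[uh+r]\omega_j^u$ for $r\in[h]$. Reduction is a ring homomorphism and does not increase $\|\cdot\|_1$. Since $\sin\varphi_j\ge1/2$,
\begin{equation}\label{eq:real}
|\alpha|+|\alpha'|\le5|\alpha+\alpha'\omega_j|\qquad\text{for real }\alpha,\alpha'.
\end{equation}
For $j\le J$ and $r\in R$, define the real linear functional
\[
\Lambda_{j,r}(F)=\mathrm{Im}\big(s_j\,\omega_j^{1-b}\,\langle F/S\rangle_j[r]\big).
\]
There are $d=J|R|=\Theta(kJ)$ of these. Each satisfies $|\Lambda_{j,r}(F)|\le2\|F\|_1$ and vanishes on multiples of $f_j$. For a real polynomial $g(z)$ of degree less than $k$,
\begin{equation}\label{eq:readoff}
\Lambda_{j,r}(gSG_j)=|\gamma_j|\sin\varphi_j\cdot g[r+h].
\end{equation}
The next lemma shows that, near $F_0$, every SIIRV satisfies $\Lambda_{j,r}\ge0$ to first order.

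\begin{lemma}[Rigidity]\label{lem:rigid}
If $Q\in\cS_{n,k}$ and $\|Q-F_0\|_1\le\rho\le1/K$, then $\Lambda_{j,r}(Q)\ge-K\rho^2$ for all $j\le J$ and $r\in R$.
\end{lemma}
\begin{proof}
Let $X=\sum_lX_l\sim Q$. We have $Q[0]\ge4^{-b}/2$. By Lemma~\ref{lem:carrier}(i),
\begin{equation}\label{eq:few}
\sum_l\Pr[X_l\ne0]=O(b).
\end{equation}

\emph{Step 1: one summand carries the nonzero residues.} Let $\cA=\{x:x\bmod h\in R\}$ and $\cB=\{x:x\bmod h\notin R\cup\{0\}\}$. Then $F_0$ gives mass $1/4$ to $\cA$ and no mass to $\cB$, and $\cA+\cA\subseteq\cB$.

By Lemma~\ref{lem:carrier}(ii), $\sum_l\Pr[X_l\in\cB]\le K\rho$. If $X\in\cA$, some summand is not divisible by $h$. So $\sum_l\Pr[X_l\in\cA]\ge1/5$. By Lemma~\ref{lem:carrier}(iii), after reordering,
\begin{equation}\label{eq:one}
\Pr[X_1\in\cA]\ge\frac16,\qquad\sum_{l\ne1}\Pr[h\nmid X_l]\le K\rho.
\end{equation}

\emph{Step 2: some summand is close to $f_j$.} Define
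\[
E_1(w)=\sum_{r'\in R}\big(\Pr[X_1=r']+\Pr[X_1=r'+h]\,w\big),\qquad E_l(w)=\sum_{u=0}^2\Pr[X_l=uh]\,w^u\quad(l\ne1).
\]
Let $E=\prod_lE_l$. This is the generating polynomial of $\lfloor X/h\rfloor$ on the event that $X_1\in\cA$ and $h$ divides all other summands. By~\eqref{eq:one}, that event differs from $\{X\in\cA\}$ by probability at most $K\rho$. Hence $\|E-G/4\|_1\le K\rho$, and in particular $|E(\omega_j)|\le K\rho$.

The variable $\lfloor X/h\rfloor$ is at most three times the number of nonzero summands. By~\eqref{eq:few} and independence, its second moment is $O(b^2)$. The same bound holds for $G$. Writing $'$ for $d/dw$, Cauchy--Schwarz gives
\[
|E'(\omega_j)-G'(\omega_j)/4|\le O(b)\sqrt{\|E-G/4\|_1}\le K\sqrt\rho.
\]
On the other hand, $|G'(\omega_j)|=|\gamma_j|\cdot2\sin\varphi_j/(2+a_j)\ge1/K$. So $|E'(\omega_j)|\ge1/K$ when $\rho$ is small enough.

Let $\beta=\min_l|E_l(\omega_j)|$. We have $|E_l'(\omega_j)|\le2\Pr[X_l\ne0]$ for all $l$. If $\beta>0$, the product rule and~\eqref{eq:few} give
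\[
\frac1K\le|E'(\omega_j)|\le\frac{|E(\omega_j)|}\beta\sum_l|E_l'(\omega_j)|\le\frac{K\rho}\beta.
\]
Thus $\beta\le K\rho$ in all cases. The polynomial $E_1$ is linear with nonnegative coefficients, so $|E_1(\omega_j)|\ge E_1(1)\cos(\varphi_j/2)\ge1/24$. The minimum is therefore attained at some $l\ne1$.

For this $l$, write $E_l=tf_j+\alpha+\alpha'w$ with $t,\alpha,\alpha'$ real. By~\eqref{eq:real}, $|\alpha|+|\alpha'|\le5\beta$. Evaluating at $w=1$ and using~\eqref{eq:one} gives $|t-1|\le K\rho$. So the law $g$ of $X_l$ satisfies $\|g-f_j\|_1\le K\rho$.

\emph{Step 3: the other summands.} Let $Q_1$ be the law of $X-X_l$, and let $Y=Q_1-SG_j$. Then
\[
f_jY=Q-F_0-(g-f_j)Q_1,
\]
which has norm at most $K\rho$. The formal series
\[
\frac1{f_j}=(2+a_j)\sum_{u\ge0}\frac{\sin((u+1)\varphi_j)}{\sin\varphi_j}\,w^u
\]
has coefficients bounded by $8$. So the coefficients of $Y$ up to degree $2h(b+1)$ in $z$ have total absolute value at most $K\rho$. Above that degree $Y$ equals $Q_1$, whose mass there is at most $\Pr[X>2h(b+1)]\le\rho$. Hence $\|Y\|_1\le K\rho$.

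Finally,
\[
Q=gSG_j+f_jY+(g-f_j)Y.
\]
Apply $\Lambda_{j,r}$. The first term contributes a nonnegative amount by~\eqref{eq:readoff}. The second contributes zero. The third contributes at most $K\rho^2$ in absolute value.
\end{proof}

\paragraph{The perturbations.}
We next build vectors dual to the functionals, supported where $F_0$ has substantial mass.

\begin{lemma}\label{lem:dual}
For $j\le J$ and $r\in R$, there is a real polynomial $v_{j,r}$ supported on $\{uh+r':u\in\mathcal W,\ r'\in R\}$ such that
\[
\Lambda_{j',r'}(v_{j,r})=\mathbf 1_{(j',r')=(j,r)},\qquad v_{j,r}(1)=0,\qquad\|v_{j,r}\|_1\le3,\qquad\sum_x\frac{v_{j,r}[x]^2}{F_0[x]}=O(|R|).
\]
\end{lemma}
\begin{proof}
Identify $\alpha\in\C^R$ with $\sum_{r'}\alpha_{r'}z^{r'}$. Let $A\alpha$ be the restriction of $\langle\alpha/S\rangle_j$ to the coordinates in $R$. By~\eqref{eq:Sinv}, $\frac34A$ is within $1/2$ of the identity in the $\ell_1$ operator norm. So there is an $\alpha$ with $\|\alpha\|_1\le3/2$ such that $A\alpha$ equals $\ii s_j\omega_j^{b-1}$ at coordinate $r$ and zero elsewhere. Set
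\[
v_{j,r}[uh+r']=\frac2T\,\mathrm{Re}(\alpha_{r'}\omega_j^{-u})\qquad(u\in\mathcal W,\ r'\in R).
\]
The active $\omega_{j'}$ are distinct $T$-th roots of unity in the open upper half-plane, and $\mathcal W$ consists of $T$ consecutive integers. By orthogonality, $\langle v_{j,r}\rangle_{j'}=\alpha\mathbf 1_{j'=j}$ for $j'\le J$, and $v_{j,r}(1)=0$. This proves the first two claims. The last two follow from $|v_{j,r}[uh+r']|\le2|\alpha_{r'}|/T$ and~\eqref{eq:bulk}.
\end{proof}

Let $\mathcal V$ be the space of tuples $\delta=(\delta_0,\dots,\delta_b)$ of real polynomials in $z$, with $\deg\delta_0\le2h$ and $\deg\delta_j<2h$ for $j\ge1$. Give it the norm $\|\delta\|=\sum_j\|\delta_j\|_1$. Define $\cL$ and $\cR$ by
\[
(S+\delta_0)\prod_{j=1}^b(f_j+\delta_j)=F_0+\cL\delta+\cR(\delta),\qquad\cL\delta=\delta_0G+S\sum_{j=1}^b\delta_jG_j.
\]
Both take values in the real polynomials of degree at most $2h(b+1)$. The base factors $S$ and $f_j$ have norm $1$. So on the ball of radius $t\le1$, the map $\cR$ is Lipschitz with constant $e^t-1\le2t$.

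\begin{lemma}\label{lem:invert}
The map $\cL$ is a bijection onto the real polynomials of degree at most $2h(b+1)$, and $\|\cL^{-1}\|\le K$.
\end{lemma}
\begin{proof}
Let $F=\cL\delta$. For $1\le j\le b$ we have $\langle F/S\rangle_j=\omega_j^{b-1}\gamma_j\langle\delta_j\rangle_j$. By~\eqref{eq:Sinv} and~\eqref{eq:real}, $\|\delta_j\|_1\le K\|F\|_1$. It follows that $\|\delta_0G\|_1\le K\|F\|_1$.

We recover $\delta_0$ by multiplying by the formal series $1/G$ modulo $z^{2h+1}$. This uses only the coefficients of $1,w,w^2$ in $1/G$, which are at most $K$ in absolute value. So $\|\delta\|\le K\|F\|_1$, and $\cL$ is injective. Both spaces have dimension $2h(b+1)+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $\tau=C'\eps\sqrt{J\log d}/d$, for a constant $C'$ chosen below. Then $\eps\le K\tau$. By the hypothesis on $\eps$, we may assume that $K\tau$ is small for each $K$ that occurs.

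For $\theta\in[-1,3N^2]^d$, put $\Delta_\theta=\tau\sum_{j,r}\theta_{j,r}v_{j,r}$. Let $\eta=\tau+\max_\theta\|\cL^{-1}\Delta_\theta\|$, so that $\eta\le K\tau$. Call the coordinates $\delta_j[r+h]$ of $\mathcal V$, for $1\le j\le J$ and $r\in R$, \emph{constrained}. Let $\delta^*\in\mathcal V$ be $0$ at the constrained coordinates and $\eta$ at all the others. Define
\[
F_*=F_0+\cL\delta^*,\qquad F_\theta=F_*+\Delta_\theta.
\]
We have $F_*\ge F_0$, and $F_\theta\ge F_*/2$ by~\eqref{eq:bulk}. Also $1\le\|F_\theta\|_1\le2$ and $\|\overline F_\theta-F_0\|_1\le K\tau$. By~\eqref{eq:readoff} and Lemma~\ref{lem:dual},
\begin{equation}\label{eq:values}
\Lambda_{j,r}(\cL\delta)=|\gamma_j|\sin\varphi_j\cdot\delta_j[r+h]\quad(\delta\in\mathcal V),\qquad\Lambda_{j,r}(F_\theta)=\tau\theta_{j,r}.
\end{equation}

\emph{The yes instances are SIIRVs.} Suppose that all $\theta_{j,r}\ge1$, and let $\delta^\circ=\delta^*+\cL^{-1}\Delta_\theta$. Then $F_\theta=F_0+\cL\delta^\circ$. Every coordinate of $\delta^\circ$ is at least $\tau$. For constrained coordinates this follows from~\eqref{eq:values}, and for the others from the choice of $\eta$.

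The map $\delta\mapsto\delta^\circ-\cL^{-1}\cR(\delta)$ is a contraction of the ball of radius $2\|\delta^\circ\|\le K\tau$ into itself. Its fixed point $\delta$ satisfies $\|\delta-\delta^\circ\|\le K\tau^2\le\tau$, so all its coordinates are nonnegative. Moreover,
\[
F_\theta=(S+\delta_0)\prod_j(f_j+\delta_j).
\]
This is a product of $b+1\le n$ nonnegative polynomials of degree at most $2h<k$. Normalizing each factor shows that $\overline F_\theta\in\cS_{n,k}$.

\emph{The no instances are far.} Let $\theta\sim\mu_\no^{\otimes d}$, and let $\Lambda$ be the sum of the $\Lambda_{j,r}$ over the pairs with $\theta_{j,r}=-1$. For real $F$,
\[
\Lambda(F)=\sum_{u\ge0}\sum_{r\in R}(F/S)[uh+r]\,\psi(u,r),\qquad\psi(u,r)=\sum_{j:\,\theta_{j,r}=-1}s_j\,\mathrm{Im}(\omega_j^{u+1-b}).
\]
The function $\psi$ has period $T$ in $u$, so there are only $T|R|=48d$ values to control. Fix $\theta$ and take the signs $s_j$ independent and uniform; the active $\omega_j$ do not depend on them. Hoeffding's inequality and a union bound give $\max|\psi|=O(\sqrt{J\log d})$ with probability at least $0.99$. By averaging, we can fix the signs, and hence the spacers, so that this holds with probability at least $0.99$ over $\theta$.

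Thus, with probability at least $0.98$, at least $c_1d$ coordinates equal $-1$ and
\[
|\Lambda(F)|\le O(\sqrt{J\log d})\,\|F\|_1\quad\text{for all real }F.
\]
Fix such a $\theta$, and suppose that $Q\in\cS_{n,k}$ has $\dtv(Q,\overline F_\theta)\le\eps$. Then $\|Q-F_0\|_1\le K\tau$, and Lemma~\ref{lem:rigid} gives $\Lambda(Q)\ge-dK\tau^2$. By~\eqref{eq:values}, $\Lambda(\overline F_\theta)\le-c_1d\tau/2$. Therefore
\[
\frac{c_1d\tau}4\le\Lambda(Q-\overline F_\theta)=O(\eps\sqrt{J\log d}),
\]
which is false when $C'$ is large.

\emph{Indistinguishability.} Lemma~\ref{lem:hybrid} applies to the vectors $\tau v_{j,r}$, with $a=O(\tau^2|R|)$. Since $d=J|R|$, this is $O(\eps^2\log d/d)$. Fact~\ref{fact:poi} now gives $m^*=\Omega(d/(\eps^2\log^4d))$.
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n'=\min\{n,\log(1/\eps)\}$, so that $D=k\sqrt{n'}$. Let $C$ be the largest of the constants in Propositions~\ref{prop:many}, \ref{prop:two} and~\ref{prop:high}. Take $\eps_0\le1/C$, and let $C_1$ be much larger than $C$. We first show that $m^*=\Omega(D/(\eps^2\log^5D))$.
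\begin{itemize}
\item Suppose that $n'\ge C_1\log k$. Take the largest $J$ with $b=(48J)^2\le n'/(2C\log n')$. Then $J\ge C$, $b+1\le n$, and $C\log(kb^b)\le n'\le\log(1/\eps)$. Also $kJ=\Omega(D/\sqrt{\log D})$. Proposition~\ref{prop:high} gives the bound.

\item Suppose that $n'<C_1\log k$ and $k\ge C$. Then $k\le D=O(k\sqrt{\log k})$, and Proposition~\ref{prop:two} gives the bound.

\item In the remaining case $k$, $n'$ and $D$ are bounded, and we need $m^*=\Omega(1/\eps^2)$. This is trivial unless $\eps$ is below a small constant, and then $n=n'$ is bounded.

Let $P_0$ be the law of $(k-1)\mathrm{Bin}(n,\frac12)$, which has the largest variance in $\cS_{n,k}$. Form $P_1$ by moving mass $\tau$ from $k-1$ to each of $0$ and $2(k-1)$. This raises the variance by $2\tau(k-1)^2$. All the distributions involved lie in a bounded interval, so $P_1$ is $\Omega(\tau)$-far from $\cS_{n,k}$. Its $\chi^2$ divergence from $P_0$ is $O(\tau^2)$. Taking $\tau$ to be a large multiple of $\eps$ gives the bound.
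\end{itemize}
It remains to show that $m^*=\Omega(\sqrt k\,n^{1/4}/\eps^2)$. If $n\ge Ck\log(k/\eps)$, this is Proposition~\ref{prop:many}. Otherwise $n=O(n'k\log k)$. Then $\sqrt k\,n^{1/4}=O(D^{3/4}\log^{1/4}D)=O(D/\log^5D)$, and the bound already proved suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Under either hypothesis, the second term of the first bound in Theorem~\ref{thm:upper} is $O(\sqrt k\,n^{1/4}/\eps^2)$. If $\eps_0$ is small enough, either hypothesis also implies $n\ge Ck\log(k/\eps)$. Proposition~\ref{prop:many} then gives the matching lower bound.
\end{proof}

\begin{thebibliography}{AGPRY19}
\bibitem[AD15]{AD15} J.~Acharya and C.~Daskalakis. Testing Poisson binomial distributions. \emph{SODA}, 2015.
\bibitem[ADK15]{ADK15} J.~Acharya, C.~Daskalakis, and G.~Kamath. Optimal testing for properties of distributions. \emph{NIPS}, 2015.
\bibitem[AGPRY19]{AGPRY19} M.~Aliakbarpour, T.~Gouleakis, J.~Peebles, R.~Rubinfeld, and A.~Yodpinyanee. Towards testing monotonicity of distributions over general posets. \emph{COLT}, 2019.
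\bibitem[BCG18]{BCG18} G.~Blanchard, A.~Carpentier, and M.~Gutzeit. Minimax Euclidean separation rates for testing convex hypotheses in $\mathbb R^d$. \emph{Electronic Journal of Statistics}, 2018.
\bibitem[CDGR16]{CDGR16} C.~L.~Canonne, I.~Diakonikolas, T.~Gouleakis, and R.~Rubinfeld. Testing shape restrictions of discrete distributions. \emph{STACS}, 2016.
\bibitem[CDS17]{CDS17} C.~L.~Canonne, I.~Diakonikolas, and A.~Stewart. Fourier-based testing for families of distributions. arXiv:1706.05738, 2017. Conference version: Testing for families of distributions via the Fourier transform, \emph{NeurIPS}, 2018.
\bibitem[CKZ23]{CKZ23} Y.~Cheng, D.~M.~Kane, and Z.~Zheng. New lower bounds for testing monotonicity and log concavity of distributions. arXiv:2308.00089, 2023.
\bibitem[DDOST13]{DDOST13} C.~Daskalakis, I.~Diakonikolas, R.~O'Donnell, R.~A.~Servedio, and L.-Y.~Tan. Learning sums of independent integer random variables. \emph{FOCS}, 2013.
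\bibitem[DJ94]{DJ94} D.~L.~Donoho and I.~M.~Johnstone. Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika}, 1994.
\bibitem[DKS16]{DKS16} I.~Diakonikolas, D.~M.~Kane, and A.~Stewart. Optimal learning via the Fourier transform for sums of independent integer random variables. \emph{COLT}, 2016. arXiv:1505.00662.
\bibitem[JN02]{JN02} A.~Juditsky and A.~Nemirovski. On nonparametric tests of positivity/monotonicity/convexity. \emph{Annals of Statistics}, 2002.
\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 2008.
\bibitem[WY19]{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Annals of Statistics}, 2019.
\end{thebibliography}

\end{document}
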